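# A short proof of unique continuation for the Benjamin–Bona–Mahony equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capistrano-Filho, Gonzalez Martinez and Nascimento recently proved that an $H^1$ solution of the periodic BBM equation which is constant on a space–time strip is constant everywhere. We give a self-contained one-page proof that uses no compactness and no analysis of the solution as $t\to\pm\infty$. The point is that their weighted Hamiltonian satisfies the closed inequality $N'\ge cN^4$, whose only solution on $\mathbb R$ is zero. In two separate complements we prove the theorem on the real line, and in $H^{1/2}(\mathbb T)$, which is the sharp Sobolev space.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and let $f$ be a nonconstant real polynomial. We consider real distributional solutions of
$$u_t-u_{xxt}+f(u)_x=0. \tag{1}$$
The Benjamin–Bona–Mahony (BBM) equation is the case $f(u)=u+u^2/2$. With $\psi=(1-\partial_x^2)^{-1}f(u)$, equation (1) reads
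$$u_t=-\psi_x,\qquad \psi-\psi_{xx}=f(u). \tag{2}$$

**Theorem 1** ([CGN]). *Let $u\in C(\mathbb R;H^1(\mathbb T))$ solve (1), and let $C\in\mathbb R$ and $T>0$. Suppose that one of the following holds:*

*(a) $u=C$ on $\omega\times(0,T)$, for some nonempty open set $\omega\subset\mathbb T$;*

*(b) $u(x_0,t)=C$ and $\psi(x_0,t)=f(C)$ for all $t\in(0,T)$, at some point $x_0\in\mathbb T$.*

*Then $u\equiv C$ on $\mathbb T\times\mathbb R$.*

For BBM, case (a) is the main theorem of [CGN] (Theorem 1.1 there), and case (b) is their Theorem 1.2. Polynomial fluxes are treated in their Remark 2.11.

### Previous results

Rosier and Zhang [RZ] proved case (a) for BBM with $C=0$, for data with nonnegative mean and $\|u_0\|_\infty<3$. They used analyticity in time and a compactness argument of LaSalle type. Fluxes of one sign, which for BBM correspond to $C=-1$, are treated in [RZ], [dSF] and [HP]. Rosier [R] conjectured the case $C=0$ for small data of any mean. The full theorem is due to Capistrano-Filho, Gonzalez Martinez and Nascimento [CGN].

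Their two proofs are the only ones we know. One extends the solution by zero to the line, and the other works on a period. After normalising $C=f(C)=0$, both proceed as follows.

1. An exponentially weighted Hamiltonian $N$ is shown to be monotone, through an identity for the conjugated function $e^{\alpha x/2}\psi$.
2. The functional is bounded and the identity is integrated over all time. This gives $\psi\in L^2_{t,x}$, and hence sequences $t_n^\pm\to\pm\infty$ along which $\psi\to0$.
3. The Rellich or Arzelà–Ascoli theorem gives subsequential limits of $u(t_n^\pm)$. One passes to the limit in the nonlinear nonlocal term and shows that every limit is zero.
4. Then $N(t)$ is squeezed between $N(t_n^-)$ and $N(t_n^+)$, so $N\equiv0$.

A direct virial argument is sketched in [CGN, Remark 6.1], but only for small data and $C=0$.

### What is new

The new ingredient is the fixed-time estimate
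$$N^4\le \mathrm{const}\cdot\|\psi\|_{H^1}^2,$$
which follows from two applications of the Cauchy–Schwarz inequality. It bounds the functional by its own derivative, so items 2–4 are replaced by the integration of a scalar differential inequality. We also reduce item 1 to the inequality $2ab\le a^2+b^2$ and one integration by parts. The proof needs no extension to the line, conjugated function, compact embedding, sequence of times or limiting state.

Two ideas are borrowed, and both are proved again below: the use of analyticity in time is from [RZ], and the monotone weighted Hamiltonian is from [CGN]. Deriving a contradiction from the blow-up of a weighted integral is a classical device; see for example [K].

Section 2 is the entire proof of Theorem 1. Sections 3 and 4 are not needed for it. They prove two further statements which, to our knowledge, are new.

**Theorem 2.** *Let $u\in C(\mathbb R;H^1(\mathbb R))$ solve (1) on the line and satisfy (a) or (b), with $\mathbb R$ in place of $\mathbb T$. Then $C=0$ and $u\equiv0$.*

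On the line, [CGN, Proposition 2.6] assumes that the solution vanishes outside a compact interval.

**Theorem 3.** *Let $u\in C(\mathbb R;H^{1/2}(\mathbb T))$ solve the BBM equation and satisfy (a) almost everywhere. Then $u\equiv C$.*

This answers the question in [CGN, Remark 6.2(ii)] about $H^s(\mathbb T)$ with $1/2\le s<1$. The exponent is sharp. For an arc $E$, the step $-2\cdot\mathbf 1_E$ is a stationary solution [RZ, Remark 3.2], and it lies in $H^s$ for every $s<1/2$.

## 2. Proof of Theorem 1

Replace $u$ by $u-C$ and $f$ by $f(C+\cdot)-f(C)$, which replaces $\psi$ by $\psi-f(C)$. After a translation in $x$, we may thus assume that $C=0$, that $f(0)=0$, and that $0\in\omega$ in case (a) or $x_0=0$ in case (b). Write $\|g\|_{H^1}^2=\int_{\mathbb T}(g^2+g_x^2)$, and put
$$F(s)=\int_0^s f,\qquad N(t)=\int_0^{2\pi}e^{-4x}F(u(x,t))\,dx.$$

**Step 0. Two standard facts.** Since $H^1(\mathbb T)$ is a Banach algebra, $u_t=-\partial_x(1-\partial_x^2)^{-1}f(u)$ is an ordinary differential equation in $H^1$ with a continuous polynomial right side. Its Picard iterates from any time $t_0$ are polynomials in $t$, and they converge uniformly on a small complex disc about $t_0$. Hence $u:\mathbb R\to H^1$ and $\psi:\mathbb R\to H^3\subset C^2$ are real analytic. Also, by (2),
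$$\frac12\frac{d}{dt}\|u\|_{H^1}^2=-\int_{\mathbb T}(u\psi_x+u_x\psi_{xx})=\int_{\mathbb T}u_xf(u)=\int_{\mathbb T}F(u)_x=0.$$
So there is $M>0$ such that $\|u\|_{H^1}\le M$ and $\|f(u)\|_{H^1}\le M$ at all times.

**Step 1. Boundary values.** In case (a), on the strip we have $\psi_x=-u_t=0$, and so $\psi=f(u)+\psi_{xx}=0$. Thus in both cases $u(0,t)$ and $\psi(0,t)$ vanish on $(0,T)$, and by analyticity they vanish on $\mathbb R$. Since $\psi_x=-u_t$,
$$u=\psi=\psi_x=0\quad\text{at }x=0\text{ and }x=2\pi,\quad\text{for all }t\in\mathbb R. \tag{3}$$

**Step 2. A lower bound for $N'$.** Let $\rho=\psi^2+\psi_x^2$. By (2),
$$F(u)_t=(\psi_{xx}-\psi)\psi_x=\tfrac12\rho_x-2\psi\psi_x\ \ge\ \tfrac12\rho_x-\rho. \tag{4}$$
Multiply by $e^{-4x}$ and integrate by parts. By (3) there are no boundary terms, so
$$N'\ \ge\ \int_0^{2\pi}e^{-4x}(2\rho-\rho)\,dx\ \ge\ e^{-8\pi}\|\psi\|_{H^1}^2. \tag{5}$$

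**Step 3. An upper bound for $|N|$.** By (3), $F(u(x,t))=\int_0^xf(u)u_x$. Therefore
$$|N|\le\|F(u)\|_\infty\le M\|f(u)\|_2 .$$
By (2),
$$\|f(u)\|_2^2=\int_{\mathbb T}f(u)(\psi-\psi_{xx})=\int_{\mathbb T}\big(f(u)\psi+f(u)_x\psi_x\big)\le M\|\psi\|_{H^1}.$$
Hence $N^4\le M^6\|\psi\|_{H^1}^2$. Together with (5), this gives
$$N'\ge cN^4\quad\text{on }\mathbb R,\qquad c=e^{-8\pi}M^{-6}. \tag{6}$$

**Step 4. Conclusion.** Suppose $N(t_0)>0$. By (6), for all $t\ge t_0$ the function $N^{-3}$ is positive and has derivative at most $-3c$, which is impossible. So $N\le0$. The function $-N(-t)$ also satisfies (6), so $N\equiv0$.

Now (5) gives $\psi\equiv0$, and (2) gives $f(u)\equiv0$. The continuous function $u(\cdot,t)$ takes values in the finite zero set of $f$ and vanishes at $x=0$. Hence $u\equiv0$. ∎

## 3. First complement: the real line

From now on, $A\lesssim B$ means $A\le c_1B$, where $c_1$ may depend on the solution but not on time or on the parameter $\tau$ of Section 4.

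*Proof of Theorem 2.* Here $\psi=\frac12e^{-|\cdot|}*f(u)$. Subtracting a constant from $f$, we may assume $f(0)=0$, and then Step 0 holds on $\mathbb R$ with the same proof.

Now normalise as in Section 2. The functions $u$, $f(u)$, $\psi$, $\psi_x$ are bounded, and $u_x$, $f(u)_x$ are bounded in $L^2(\mathbb R)$, uniformly in $t$. Step 1 gives $u=\psi=\psi_x=0$ at $x=0$ for all $t$.

Put $\langle g\rangle=\int_0^\infty e^{-4x}g\,dx$ and $N=\langle F(u)\rangle$. Integration by parts gives $\langle g_x\rangle=4\langle g\rangle$ for each of $g=\rho$, $F(u)$ and $f(u)\psi_x$. With (4) and (2), we obtain
$$N'\ge\langle\rho\rangle,\qquad 4|N|=|\langle f(u)u_x\rangle|\lesssim\langle f(u)^2\rangle^{1/2},$$
$$\langle f(u)^2\rangle=\big\langle f(u)\psi+\big(f(u)_x-4f(u)\big)\psi_x\big\rangle\lesssim\langle\rho\rangle^{1/2}.$$
Thus $N^4\lesssim N'$, and Step 4 gives $u=0$ for $x\ge0$. The same argument applied to the solution $u(-x,-t)$ covers $x\le0$. So the original solution equals $C$ everywhere, and $C=0$ because it lies in $L^2(\mathbb R)$. ∎

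## 4. Second complement: the sharp Sobolev exponent

Below $H^1$, the constant $M$ of Step 3 is not available. We instead bound time averages of $N$, using the energy of a smoothed solution. Splitting the datum into a smooth part and a small rough part is in the spirit of [BT].

*Proof of Theorem 3.* Normalise as in Section 2. With $\beta=1+C$, we then have
$$f(s)=\beta s+\frac{s^2}{2},\qquad F(s)=\frac{\beta s^2}{2}+\frac{s^3}{6}.$$
Since $H^{1/2}\subset L^4$, the map $u\mapsto f(u)$ is a continuous polynomial from $H^{1/2}$ to $L^2$. As in Step 0, $u:\mathbb R\to H^{1/2}$ and $\psi:\mathbb R\to H^2\subset C^1$ are analytic. As in Step 1, their restrictions to $\omega$ vanish for $t\in(0,T)$, and hence for all $t$. Since $\rho\in H^1$, Step 2 is unchanged. So (5) holds and $N$ is nondecreasing. We shall show that $N(\pm\infty)=0$.

**(i) Uniform bounds.** Put $v=u+\beta$, so that $v^2=\beta^2+2f(u)$. The kernel of $(1-\partial_x^2)^{-1}$ is
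$$G(x)=\frac{\cosh(\pi-|x|)}{2\sinh\pi},\qquad |x|\le\pi.$$
It has integral one and lies between two positive constants. The condition $\psi(0,t)=0$ says that $\int Gv^2=\beta^2$. Consequently
$$\|v\|_2+\|u\|_2+\|\psi\|_\infty\lesssim1. \tag{7}$$

**(ii) Splitting.** Fix a real $\eta\in C_c^\infty(-1,1)$ of integral one, and let $u_0=u(\cdot,0)$. For large $\tau$ define
$$y_0=\tau\eta(\tau\,\cdot)*u_0,\qquad r=u_0-y_0,\qquad y=u-r=y_0-\int_0^t\psi_x\,dt'.$$
Then $r$ is independent of time and $y\in C^1(\mathbb R;H^1)$. Since $u_0$ and $\psi$ vanish near $x=0$, we have $y(0,t)=0$ for all $t$ once $\tau$ is large.

Let $\delta=1+\|y_0\|_{H^1}+\tau\|r\|_2$. We have $|\hat\eta(\xi)|\lesssim(1+|\xi|)^{-1}$ and $|1-\hat\eta(\xi)|\lesssim\min(1,|\xi|)$. By Parseval's identity and dominated convergence,
$$\frac{\delta^2}{\tau}\lesssim\frac1\tau+\sum_{k\in\mathbb Z}\min\Big(\frac{1+|k|}{\tau},\frac{\tau}{1+|k|}\Big)(1+|k|)\,|\hat u_0(k)|^2\longrightarrow0\qquad(\tau\to\infty). \tag{8}$$
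Also $\|r\|_{H^{1/2}}\lesssim1$. The embedding $H^{1/4}\subset L^4$ and interpolation give
$$\|r\|_4^2\lesssim\|r\|_2\|r\|_{H^{1/2}}\lesssim\|r\|_2\le\delta/\tau. \tag{9}$$

**(iii) The energy of $y$.** We have $y_t=-\psi_x$, $y_{xt}=f(u)-\psi$ and $f(u)-f(y)=vr-r^2/2$. Hence
$$\tfrac12(y^2+y_x^2)_t=\big(F(y)-y\psi\big)_x+\big(vr-\tfrac12r^2\big)y_x. \tag{10}$$
Define the finite quantities
$$K=\max_{|t|\le\tau}\|y\|_{H^1},\qquad J=\int_{-\tau}^{\tau}\big(\|vr\|_2+\|r\|_4^2\big)\,dt.$$
Integrating (10) over $\mathbb T$ and in time gives $K^2\le\delta^2+2KJ$, so $K\le\delta+2J$.

To bound $J$, multiply the identity $v^2=\beta^2+2\psi+2y_{xt}$ by the time-independent function $r^2$, and integrate over $\mathbb T\times[-\tau,\tau]$. By (7) and (9),
$$\int_{-\tau}^{\tau}\|vr\|_2^2\,dt\lesssim\tau\|r\|_2^2+K\|r\|_4^2\lesssim\frac{\delta^2+K\delta}{\tau}.$$
Cauchy–Schwarz in $t$ and (9) now give $J^2\lesssim\delta^2+K\delta\lesssim\delta^2+J\delta$. Therefore
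$$J+K\lesssim\delta. \tag{11}$$

**(iv) Averages of $N$.** Let $I$ be $[0,\tau]$ or $[-\tau,0]$. Multiply (10) by $e^{-4x}$ and integrate over $[0,2\pi]\times I$. Since $y$ vanishes at $x=0$ and $x=2\pi$,
$$\Big|\int_I\int_0^{2\pi}e^{-4x}\big(F(y)-y\psi\big)\,dx\,dt\Big|\lesssim K^2+KJ\lesssim\delta^2.$$
Next,
$$F(u)-F(y)=\tfrac12(v^2-\beta^2)r-\tfrac12vr^2+\tfrac16r^3.$$
By (7) and (9), the $L^1(\mathbb T)$ norm of this difference is $\lesssim\|vr\|_2+\|r\|_2$. By (9) and (11), the integral of that norm over $I$ is $\lesssim\delta\le\delta^2$. Since also $\|y\|_2\lesssim1$, we conclude that
$$\Big|\frac1\tau\int_IN\,dt\Big|\lesssim\frac{\delta^2}{\tau}+\frac1\tau\int_I\|\psi\|_2\,dt. \tag{12}$$

As $N$ is monotone, the left side of (12) tends to $|N(\pm\infty)|\in[0,\infty]$ as $\tau\to\infty$. The right side is bounded by (7) and (8), so both limits are finite. Then (5) gives $\int_{\mathbb R}\|\psi\|_2^2\,dt<\infty$, and the last term of (12) is $O(\tau^{-1/2})$. By (8), $N(\pm\infty)=0$, and so $N\equiv0$.

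By (5), $\psi\equiv0$. Thus for each $t$ we have $u(\cdot,t)=-2\beta\,\mathbf 1_E$ almost everywhere, for some measurable set $E\subset[0,2\pi]$. Finally,
$$0=N(t)=\tfrac23\beta^3\int_Ee^{-4x}\,dx,$$
so $\beta=0$ or $E$ is a null set. In either case $u(\cdot,t)=0$. ∎
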